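\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dv}{div}

\title[Differential forms and primitive automorphisms]{Differential forms and projective manifolds with primitive automorphisms of positive entropy}
\author{Claude}
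\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oguiso's theorem on the existence of primitive automorphisms of abelian varieties, rational manifolds and Calabi-Yau manifolds. Every case is deduced from one observation: an invariant fibration determines an invariant divisor class, and when this class is zero, the fibration is defined by a global regular differential form.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are irreducible and defined over $\C$.

Our purpose is to prove the main theorem of \cite{Og19} by a single elementary method. The theorem concerns the following notion, due to D.-Q. Zhang \cite{Zh09}.

\begin{definition}\label{def:prim}
Let $\pi : X \dashrightarrow B$ be a dominant rational map. We call $\pi$ {\it non-trivial} if $0 < \dim B < \dim X$. We say that $f \in \Bir(X)$ {\it preserves} $\pi$ if $\pi \circ f = f_B \circ \pi$ for some rational self-map $f_B$ of $B$. The map $f$ is {\it primitive} if it preserves no non-trivial $\pi$ with connected fibers.
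\end{definition}

Connectedness of the fibers will play no role below. By a {\it Calabi-Yau manifold} we mean a simply connected smooth projective variety $M$ with $K_M \sim 0$ and $H^0(\Omega_M^j) = 0$ for $0 < j < \dim M$. A {\it minimal Calabi-Yau variety} is a projective variety with $\Q$-factorial terminal singularities, torsion canonical class and irregularity zero. We write $d_1(f)$ for the first dynamical degree of $f$.

\begin{theorem}[Oguiso]\label{thm:main}
Let $\ell \ge 2$ and $n \ge 2$ be integers.
\begin{enumerate}
\item Some abelian variety of dimension $\ell$ carries a primitive biregular automorphism of positive topological entropy. So does some smooth projective variety of dimension $\ell$ which is birational to a minimal Calabi-Yau variety.
\item $\BP^{\ell}$ carries a primitive birational automorphism with $d_1 > 1$.
\item Some smooth projective rational variety of dimension $2n$ carries a primitive biregular automorphism of positive topological entropy.
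\item Some Calabi-Yau manifold of dimension $\ell$ carries a primitive birational automorphism with $d_1 > 1$.
\item Some Calabi-Yau manifold of dimension $2n$ carries a primitive biregular automorphism of positive topological entropy.
\end{enumerate}
\end{theorem}

The difficulty lies in primitivity, for which \cite{Og19} has three separate methods. Parts (1) and (2) rest on the product formula for relative dynamical degrees \cite{DN11} and on the computation of the dynamical degrees of monomial maps (\cite{FW12}, \cite{Li12}). Parts (3) and (5) rest on Lo Bianco's primitivity theorem for hyperk\"ahler manifolds \cite{LB19}. Part (4) needs the structure of the movable cone of a Wehler manifold \cite{CO15}, a Zariski density theorem for Coxeter groups, the Amerik-Campana fibration \cite{AC08}, Lo Bianco's result on fibers of general type, and the relative Iitaka fibration.

The third method was turned into general criteria in \cite{Og18}, \cite{KP24} and \cite{Og26}. The last of these papers repairs a step of the earlier arguments. It also shows that a Coxeter element is primitive, by factoring its characteristic polynomial. This removes the density theorem from the proof of (4), while the other ingredients remain.

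We use none of these results. Given $\pi : X \dashrightarrow B$, we pull back a rational form of top degree on $B$ and take its divisor. The class of this divisor is fixed by every isomorphism in codimension one that preserves $\pi$. In our examples this forces the class to be zero, so that the tangent spaces of the fibers are the kernels of a regular form on $X$ (Lemma \ref{lem:key}). It remains to look at the regular forms:
\begin{itemize}
\item On a Calabi-Yau manifold there are none of intermediate degree. This gives (4).
\item On a power of a K3 surface they are polynomials in the $2$-forms of the factors. This gives (5).
\item On an abelian variety or an algebraic torus our form has constant coefficients up to a unit. This gives (1), (2) and (3).
\end{itemize}
Apart from textbook material, we quote only the facts on entropy and Hilbert schemes listed in Section 2. They are used in \cite{Og19} as well, and none of them concerns primitivity.

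The divisor class above is the determinant of the conormal sheaf of the foliation defined by $\pi$. Its invariance is a familiar tool in foliation theory. In particular, Bedford, Cantat and Kim \cite{BCK14} use the conormal bundle to exclude invariant foliations for a pseudo-automorphism of a rational threefold; see also \cite{CF03}. The constructions by Pisot matrices, Hilbert schemes and Wehler manifolds follow \cite{Og19} and \cite{CO15}, and the Coxeter element is the map studied in \cite{Og26}. What we add is the uniform proof of primitivity, together with a choice of surfaces in (3) and (5) to which it applies.

\section{Entropy, the first dynamical degree and Hilbert schemes}

This section collects the known results that we need.

\subsection{Entropy and the first dynamical degree}
Let $M$ be a smooth projective variety of dimension $\ell$ with an ample class $H$. For $f \in \Bir(M)$, the limit
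$$d_1(f) = \lim_{k \to \infty} \bigl((f^k)^*H \cdot H^{\ell-1}\bigr)^{1/k}$$
exists and does not depend on $H$ (\cite{DS05}). We say that $f$ is an {\it isomorphism in codimension one} if it restricts to an isomorphism between two open sets whose complements have codimension at least $2$. In that case $(f^k)^* = (f^*)^k$ on divisors, and $d_1(f)$ is the spectral radius of $f^*$ on the space $N^1(M)_{\R}$ of numerical divisor classes.

If $f \in \Aut(M)$, then $d_1(f)$ is also the spectral radius on $H^{1,1}(M)$, and the Gromov-Yomdin theorem (\cite{Gr03}, \cite{Yo87}) gives
$$h_{\rm top}(f) \ge \log d_1(f).$$
So positivity of entropy will always be proved in the form $d_1 > 1$.

\begin{lemma}\label{lem:entropy}
Let $p : X \to Y$ and $r : M \to Y$ be surjective morphisms of projective varieties, with $X$, $M$ smooth and $p$ finite. Suppose that $p$ and $r$ are equivariant for biregular automorphisms $f_X$, $f_Y$, $f_M$. Then $d_1(f_M) \ge d_1(f_X)$.
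\end{lemma}

\begin{proof}
Let $H$ be ample on $Y$. Computing $d_1(f_X)$ with the ample class $p^*H$, we see that $f_Y^*$ has spectral radius at least $d_1(f_X)$ on $N^1(Y)_{\R}$. This space embeds equivariantly in $N^1(M)_{\R}$ by $r^*$.
\end{proof}

\subsection{Hilbert schemes of points}
For a smooth projective surface $S$, let $S^{[n]}$ be the Hilbert scheme of $n$ points. Each $g \in \Aut(S)$ induces $g^{[n]} \in \Aut(S^{[n]})$, compatibly with the Hilbert-Chow morphism $S^{[n]} \to \Sym^n S$.

\begin{theorem}\label{thm:hilb}
Let $n \ge 2$.
\begin{enumerate}
\item $S^{[n]}$ is a smooth projective variety, and the Hilbert-Chow morphism is birational {\rm (\cite{Fo68})}.
\item If $S$ is a K3 surface, then $S^{[n]}$ is simply connected {\rm (\cite{Be83})}.
\item If $S$ is an Enriques surface, then the universal cover of $S^{[n]}$ has degree $2$ and is a Calabi-Yau manifold {\rm (\cite[Theorem 3.1]{OS11})}.
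\end{enumerate}
\end{theorem}

\section{Invariant fibrations and regular differential forms}

In this section we prove Lemma \ref{lem:key}, on which all our primitivity statements depend.

Let $X$ be a smooth variety, not necessarily projective, and $\omega \ne 0$ a rational $b$-form on $X$. The order of $\omega$ along a prime divisor is the least order of its coefficients in a local frame of $\Omega_X^b$. These orders define a divisor $\dv \omega$. We have $\dv(\varphi\omega) = \dv \varphi + \dv \omega$ for $\varphi \in \C(X)^{\times}$, and $\omega$ is regular if $\dv \omega \ge 0$.

\begin{definition}
Let $\pi : X \dashrightarrow B$ be a dominant rational map, $b = \dim B$, and $\eta \ne 0$ a rational $b$-form on $B$. A {\it defining form} of $\pi$ is a form $\omega = \varphi\, \pi^*\eta$ with $\varphi \in \C(X)^{\times}$. We put
$$c(\pi) := [\dv \omega] \in \Pic(X).$$
\end{definition}

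Since $\eta$ is unique up to a rational function, the set of defining forms and the class $c(\pi)$ depend only on $\pi$. At a general point $x$ the map $\pi$ is a submersion, so
\begin{equation}\label{eq:ker}
\ker d\pi_x = \ker \omega_x := \{v \in T_xX \mid \omega_x(v, \cdot\,, \ldots, \cdot\,) = 0\}.
\end{equation}

\begin{lemma}\label{lem:key}
Let $f \in \Bir(X)$ be an isomorphism in codimension one which preserves $\pi$.
\begin{enumerate}
\item $f^*c(\pi) = c(\pi)$.
\item If $c(\pi) = 0$, then $\pi$ has a defining form $\omega$ with $\dv \omega = 0$. Any such form is regular, and $f^*\omega = u\omega$ for a unit $u \in H^0(\sO_X)^{\times}$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $f^*\pi^*\eta = \pi^*(f_B^*\eta)$, every defining form $\omega$ satisfies $f^*\omega = u\omega$ for some $u \in \C(X)^{\times}$. As $f$ is an isomorphism in codimension one,
$$f^*\dv \omega = \dv(f^*\omega) = \dv u + \dv \omega.$$
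This proves (1). If $\dv \omega = \dv \varphi$, replace $\omega$ by $\omega/\varphi$. Then $\dv \omega = 0$, so $\omega$ is regular, and the same formula gives $\dv u = 0$.
\end{proof}

\begin{corollary}\label{cor:crit}
Let $X$ be a Calabi-Yau manifold and $f \in \Bir(X)$ an isomorphism in codimension one. If $f^*$ fixes no non-zero element of $\Pic(X)$, then $f$ is primitive.
\end{corollary}

\begin{proof}
A non-trivial map preserved by $f$ would give a non-zero regular $b$-form with $0 < b < \dim X$.
\end{proof}

\begin{remark}
The criteria of \cite{Og18}, \cite{KP24} and \cite{Og26} allow singular varieties, but they assume that movable divisors become semi-ample on some minimal model. Corollary \ref{cor:crit} has no such assumption.
\end{remark}

\begin{remark}\label{rem:cover}
Let $q : X \dashrightarrow M$ be a dominant, generically finite map with $q \circ f = f_M \circ q$, where $f \in \Bir(X)$ and $f_M \in \Bir(M)$. If $f_M$ preserves a non-trivial map $\pi$, then $\pi \circ q$ is non-trivial. It is preserved by $f$, and by every $\gamma \in \Aut(X)$ with $q \circ \gamma = q$.
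\end{remark}

\section{Primitive automorphisms of abelian varieties and algebraic tori}

The result of this section is Theorem \ref{thm:group}. Together with Corollary \ref{cor:kummer}, it gives Theorem \ref{thm:main} (1) and (2).

For $\ell \ge 2$, let $A_{\ell} \in \GL_{\ell}(\Z)$ be the companion matrix of $t^{\ell} - 3t^{\ell-1} - 1$. By Rouch\'e's theorem, $\ell - 1$ of its eigenvalues lie in the open unit disc. The remaining one is a real number $\alpha > 3$. We record two consequences.
\begin{itemize}
\item[(a)] No non-empty proper subfamily of the eigenvalues has product of modulus $1$. Indeed, the subfamily or its complement omits $\alpha$, and $|\det A_{\ell}| = 1$.
\item[(b)] No two eigenvalues, equal or not, have product $1$. This follows from (a), except for the two distinct eigenvalues of $A_2$, whose product is $-1$.
\end{itemize}

Let $G$ be either $E := \C/\Z[i]$ or $\C^{\times} \simeq \C/\Z$. A matrix $F \in \GL_m(\Z)$, acting on the Lie algebra $\C^m$, induces an automorphism $f_F$ of the algebraic group $G^m$. We identify all tangent spaces of $G^m$ with $\C^m$ by translation.

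\begin{theorem}\label{thm:group}
The automorphism $f = f_{A_{\ell}}$ of $G^{\ell}$ preserves no non-trivial dominant rational map. Moreover $d_1(f) > 1$, where for $G = \C^{\times}$ we view $f$ in $\Bir(\BP^{\ell})$.
\end{theorem}

We deduce this from a proposition which will serve again in Section 5.

\begin{proposition}\label{prop:linear}
Assume that $F \in \GL_m(\Z)$ has property {\rm (b)} and that $f = f_F$ preserves a dominant rational map $\pi : G^m \dashrightarrow B$. Then there is a subspace $V \subset \C^m$ with $\ker d\pi_x = V$ for general $x$. It satisfies $F(V) = V$ and $|\det (F|_V)| = 1$.
\end{proposition}

\begin{proof}
We first find a translation invariant defining form.

Let $G = E$. The eigenvalues of $f^*$ on $H^2(E^m, \C) = \wedge^2 H^1(E^m, \C)$ are products of two eigenvalues of $F$. So $c(\pi)$ is numerically trivial, by (b) and Lemma \ref{lem:key} (1). Take a defining form $\omega = \sum_I \varphi_I\, dz_I$ and a coefficient $\varphi_J \ne 0$. The divisor $\dv \varphi_J - \dv \omega$ is effective and numerically trivial, hence zero. Thus $\omega/\varphi_J$ is regular, and therefore translation invariant.

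Let $G = \C^{\times}$, and let $t = (t_1, \ldots, t_m)$ be the multiplicative coordinates. As $\Pic(G^m) = 0$, Lemma \ref{lem:key} (2) gives a regular defining form $\omega$ with $f^*\omega = \lambda t^{\mu}\omega$, where $\lambda \in \C^{\times}$ and $\mu \in \Z^m$. Write $\omega = \sum_{\nu \in \Sigma} t^{\nu}\omega_{\nu}$, with $\Sigma \subset \Z^m$ finite and each $\omega_{\nu}$ non-zero and translation invariant. Comparing exponents gives $F^{T}\Sigma = \mu + \Sigma$. Hence $F^{T}$ permutes the finite set of differences $\Sigma - \Sigma$. Since $F$ is real, (b) excludes eigenvalues of modulus $1$, so $F^T$ has no non-zero periodic vector. Thus $\Sigma$ is a single point $\nu$, and $\omega_{\nu}$ is a defining form.

In both cases $V$ exists by (\ref{eq:ker}), and $F(V) = V$ because $f$ preserves $\pi$.

Let $H$ be the Zariski closure of the subgroup $\exp(V) \subset G^m$. For general $x$, the map $v \mapsto \pi(x \cdot \exp v)$ is constant near $0 \in V$. By the identity theorem, $x \cdot H$ lies in the closure of the fiber through $x$, which has dimension $\dim V$. So $H$ is a connected algebraic subgroup with Lie algebra $V$, that is, an abelian subvariety or a subtorus. Accordingly, $V \cap \ker(\exp)$ is a full lattice in $V$ or in a real form of $V$. As $F$ maps this lattice onto itself, $|\det(F|_V)| = 1$.
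\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
If $f$ preserves $\pi$, then by (a) the subspace $V$ of Proposition \ref{prop:linear} is $0$ or $\C^{\ell}$. Hence $\dim B$ is $\ell$ or $0$.

For $G = E$, the number $\alpha^2$ is an eigenvalue of $f^*$ on $H^{1,1}(E^{\ell})$, so $d_1(f) > 1$. For $G = \C^{\times}$, the entries of $A_{\ell}^k$ are the exponents of the monomials defining $f^k$. Their absolute values are at most the degree of $f^k \in \Bir(\BP^{\ell})$, so $d_1(f) \ge \alpha$.
\end{proof}

\begin{corollary}\label{cor:kummer}
Let $M$ be the quotient by $\pm 1$ of the blow-up of $E^{\ell}$ at its $2$-torsion points. Then $M$ is smooth, projective and birational to a minimal Calabi-Yau variety, and $f_{A_{\ell}}$ induces a primitive $f_M \in \Aut(M)$ with $d_1(f_M) > 1$.
\end{corollary}

\begin{proof}
The fixed locus of $-1$ on the blow-up is the exceptional divisor, so $M$ is smooth. For $\ell = 2$ it is a Kummer K3 surface. In general $Y = E^{\ell}/\{\pm 1\}$ is $\Q$-factorial of irregularity zero, $2K_Y \sim 0$, and the exceptional divisors of $M \to Y$ have discrepancy $\ell/2 - 1$. So $Y$ is a minimal Calabi-Yau variety for $\ell \ge 3$.

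The map $f_{A_{\ell}}$ commutes with $-1$ and permutes the $2$-torsion points, so it induces $f_M \in \Aut(M)$. Now apply Theorem \ref{thm:group}, Remark \ref{rem:cover} and Lemma \ref{lem:entropy}.
\end{proof}

\section{Even dimensional rational manifolds with primitive biregular automorphisms}

Let $\overline{T}$ be the quotient of $E^2$ by scalar multiplication by $i$, and let $T$ be its minimal resolution. This is one of the well-known rational Kummer surfaces (cf. \cite{CF03}). The automorphism $f_{A_2}$ descends to $\overline{T}$ and lifts to $g \in \Aut(T)$. The next statement gives Theorem \ref{thm:main} (3).

\begin{theorem}\label{thm:rational}
For $n \ge 2$, the smooth projective variety $T^{[n]}$ is rational, and $g^{[n]}$ is primitive with $d_1(g^{[n]}) > 1$.
\end{theorem}

\begin{proof}
We check the rationality of $T$ by a computation in the manner of \cite{COT14}. Write $E$ as $y^2 = x^3 - x$, with $i$ acting by $(x, y) \mapsto (-x, iy)$. The functions $s = x_1^2$, $t = x_2/x_1$, $u = y_2/y_1$ on $E^2$ are invariant, and
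$$s = \frac{u^2 - t}{u^2 - t^3}, \qquad x_1 = \frac{y_1^2}{s-1}, \qquad y_1^4 = s(s-1)^2.$$
Hence $\C(E^2) = \C(t, u)(y_1)$ has degree at most $4$ over $\C(t, u)$, and so $\C(T) = \C(t, u)$. Therefore $T^{[n]}$ is birational to $\Sym^n \C^2$. The latter is rational by interpolation: a general set of $n$ points $(t_j, u_j)$ corresponds to a pair consisting of a monic polynomial of degree $n$, with roots $t_j$, and a polynomial of degree less than $n$, with value $u_j$ at $t_j$.

Put $F = A_2 \oplus \cdots \oplus A_2 \in \GL_{2n}(\Z)$. The finite morphism $(E^2)^n \to \Sym^n \overline{T}$ and the birational morphism $T^{[n]} \to \Sym^n \overline{T}$ are equivariant for $f_F$ and $g^{[n]}$. By Lemma \ref{lem:entropy}, $d_1(g^{[n]}) \ge d_1(f_F) \ge \alpha^2 > 1$.

Suppose that $g^{[n]}$ is not primitive. By Remark \ref{rem:cover}, some non-trivial $\pi : (E^2)^n \dashrightarrow B$ is preserved by $f_F$, by the change of sign in any one factor $E^2$, and by the permutations of these factors. As $F$ has property (b), Proposition \ref{prop:linear} gives a subspace $V \subset (\C^2)^n$, which is stable under all these maps. Stability under the sign changes gives $V = V_1 \oplus \cdots \oplus V_n$ with $V_j \subset \C^2$. Stability under the permutations gives $V_1 = \cdots = V_n$. Then
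$$|\det(A_2|_{V_1})|^n = |\det(F|_V)| = 1,$$
so $V_1$ is $0$ or $\C^2$ by (a). This contradicts the non-triviality of $\pi$.
\end{proof}

\section{Calabi-Yau manifolds with primitive birational automorphisms}

In this section we prove Theorem \ref{thm:wehler}. With Lemma \ref{lem:exist}, it gives Theorem \ref{thm:main} (4) in all dimensions at once.

Let $\ell \ge 2$ and $N = \ell + 1$. Let $X \subset (\BP^1)^N$ be a smooth hypersurface of multidegree $(2, \ldots, 2)$. It is a Calabi-Yau manifold, by adjunction and the Lefschetz hyperplane theorem. In affine coordinates $x_1, \ldots, x_N$, its equation can be written for each $k$ as
$$a_{k,2}\,x_k^2 + a_{k,1}\,x_k + a_{k,0} = 0,$$
where the $a_{k,j}$ are sections of $\sO(2, \ldots, 2)$ on the product $(\BP^1)^{\ell}$ of the other factors. Let $Z_k$ be their common zero locus. We call $X$ {\it good} if every $Z_k$ has codimension at least $3$ in $(\BP^1)^{\ell}$. For $\ell = 2$ this means that $Z_k = \emptyset$.

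The projection $p_k : X \to (\BP^1)^{\ell}$ forgetting $x_k$ is a finite double cover away from $Z_k$. So its covering involution $\iota_k$ is an automorphism of $X \setminus (Z_k \times \BP^1)$. If $X$ is good, then $\iota_k$ is an isomorphism in codimension one, and it is biregular when $\ell = 2$.

\begin{theorem}\label{thm:wehler}
Let $X$ be good and $g = \iota_1 \circ \cdots \circ \iota_N$. Then $g^*$ fixes no non-zero element of $\Pic(X)$, the map $g$ is primitive, and $d_1(g) > 1$.
\end{theorem}

We first show that good hypersurfaces exist, with an extra symmetry for use in Section 7. Let $\sigma$ be the involution $(x_1, \ldots, x_N) \mapsto (-x_1, \ldots, -x_N)$ of $(\BP^1)^N$.

\begin{lemma}\label{lem:exist}
There is a good $X$ which is stable under $\sigma$ and contains no fixed point of $\sigma$.
\end{lemma}

\begin{proof}
Consider the subsystem of $|\sO(2, \ldots, 2)|$ spanned by the monomials in $x_1, \ldots, x_N$ of even total degree. Its members are $\sigma$-stable. It has no base point, since it contains all monomials with exponents in $\{0, 2\}$. So a general member is smooth and avoids the $2^N$ fixed points. For such a member $a_{k,1} \ne 0$, while $a_{k,0}$ and $a_{k,2}$ are independent general members of the analogous free system on $(\BP^1)^{\ell}$. Hence $Z_k$ has codimension at least $3$.
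\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wehler}]
As $X$ is simply connected, $\Pic(X)$ embeds in $N^1(X)_{\R}$. Let $h_k$ be the pullback of $\sO(1)$ from the $k$-th factor, and let $\Lambda \subset N^1(X)_{\R}$ be the span of the $h_k$. By the Lefschetz theorem, the $h_k$ are linearly independent, and $\Lambda = N^1(X)_{\R}$ if $\ell \ge 3$.

For any divisor $D$, we have $D + \iota_k^*D = p_k^*(p_k)_*D$ away from $Z_k \times \BP^1$, hence on $X$. Taking $D = X \cap \{x_k = 0\}$, whose direct image is $\{a_{k,0} = 0\}$, we recover the formulas of \cite{CO15}:
\begin{equation}\label{eq:refl}
\iota_k^*h_k = -h_k + 2\sum_{j \ne k} h_j, \qquad \iota_k^*h_j = h_j \quad (j \ne k).
\end{equation}
Taking $D$ arbitrary, we see that $\iota_k^*$ acts as $-1$ on $N^1(X)_{\R}/\Lambda$. For $\ell = 2$, the map $g^*$ thus acts on this quotient as $(-1)^3 = -1$. So, for every $\ell \ge 2$, a class fixed by $g^*$ lies in $\Lambda$.

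Since $N \ne 2$, the classes $e_k = (h_1 + \cdots + h_N) - 2h_k$ form a basis of $\Lambda$. By (\ref{eq:refl}), $\iota_k^*e_k = -e_k$ and $\iota_k^*e_j = e_j + 2e_k$ for $j \ne k$. Hence $\iota_k^*$ alters only the $k$-th coordinate of $v = \sum_j v_je_j$, by the rule
\begin{equation}\label{eq:rule}
v_k \longmapsto -v_k + 2\sum_{j \ne k} v_j.
\end{equation}
The map $g^* = \iota_N^* \circ \cdots \circ \iota_1^*$ applies this rule for $k = 1, \ldots, N$ in turn.

Suppose that $g^*v = v$. We use the classical argument for Coxeter elements. Each coordinate is touched only once, so no step can change $v$. This means that $2v_k = \sum_j v_j$ for all $k$. Summing over $k$ gives $\sum_j v_j = 0$, and so $v = 0$. This proves the first assertion, and $g$ is primitive by Corollary \ref{cor:crit}.

Finally, the polynomial $t^N - 2(t^{N-1} + \cdots + t) + 1$ takes the value $4 - 2N < 0$ at $t = 1$, so it has a real root $\beta > 1$. Start from $v = (1, \beta, \ldots, \beta^{N-1})$. By induction on $k$, the $k$-th step (\ref{eq:rule}) replaces $\beta^{k-1}$ by
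$$-\beta^{k-1} + 2(\beta^{k} + \cdots + \beta^{k+N-2}) = \beta^{k-1+N}.$$
Thus $g^*v = \beta^N v$, and $d_1(g) \ge \beta^N > 1$.
\end{proof}

\section{Even dimensional Calabi-Yau manifolds with primitive biregular automorphisms}

Let $S$ be the K3 surface given by Lemma \ref{lem:exist} for $\ell = 2$, and let $g = \iota_1 \circ \iota_2 \circ \iota_3 \in \Aut(S)$. Since $\sigma$ acts freely on $S$, the quotient $W = S/\langle \sigma \rangle$ is an Enriques surface. This is a known model of Enriques surfaces; see for instance \cite{BN16}. The conjugate $\sigma \iota_k \sigma^{-1}$ is a non-trivial covering transformation of $p_k$, so it equals $\iota_k$. Hence $g$ descends to $g_W \in \Aut(W)$.

For $n \ge 2$, let $M$ be the universal cover of $W^{[n]}$. It is a Calabi-Yau manifold of dimension $2n$ by Theorem \ref{thm:hilb} (3). The next statement gives Theorem \ref{thm:main} (5), the last remaining part.

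\begin{theorem}\label{thm:even}
The automorphism $g_W^{[n]}$ has a lift $f_M \in \Aut(M)$ which is primitive and satisfies $d_1(f_M) > 1$.
\end{theorem}

The main point is a statement about the product $S^n$.

\begin{proposition}\label{prop:product}
No non-trivial dominant rational map $\pi : S^n \dashrightarrow B$ is preserved both by $f = (g, \ldots, g)$ and by all permutations of the factors.
\end{proposition}

\begin{proof}
Suppose that $\pi$ is such a map, and put $b = \dim B$. As $H^1(\sO_S) = 0$, we have $\Pic(S^n) = \Pic(S)^{\oplus n}$. So $f^*$ fixes no non-zero class, by Theorem \ref{thm:wehler}. By Lemma \ref{lem:key}, $\pi$ has a regular defining form $\omega$, which every permutation multiplies by a non-zero constant.

Let $\theta$ be a nowhere vanishing regular $2$-form on $S$. By the K\"unneth formula, $b$ is even and
$$\omega = \sum_{|I| = b/2} c_I\, \theta_I, \qquad \theta_I = \bigwedge_{j \in I} {\rm pr}_j^*\theta, \qquad c_I \in \C,$$
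where $I$ runs over subsets of $\{1, \ldots, n\}$. Since the permutations act transitively on these subsets, every $c_I$ is non-zero.

Let $v = (v_1, \ldots, v_n)$ be a tangent vector at any point of $S^n$, with $v_j \ne 0$ say. As $b > 0$, we may choose $I \ni j$ with $|I| = b/2$. Complete $v_j$ to a basis $v_j, w_2, \ldots, w_b$ of the sum of the tangent planes of the factors indexed by $I$, with each $w_k$ tangent to a single factor. Every factor indexed by $I$ contains at least one $w_k$. Hence $\theta_J(v, w_2, \ldots, w_b) = 0$ for all other subsets $J$ of size $b/2$, and
$$\omega(v, w_2, \ldots, w_b) = c_I\, \theta_I(v_j, w_2, \ldots, w_b) \ne 0.$$
Thus $\ker \omega = 0$ everywhere. By (\ref{eq:ker}), $b = 2n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Let $U \subset S^{[n]}$ be the domain of definition of the natural rational map $S^{[n]} \dashrightarrow W^{[n]}$. It is stable under $g^{[n]}$. Its complement has codimension at least $2$, so $U$ is simply connected by Theorem \ref{thm:hilb} (2). Hence $U \to W^{[n]}$ lifts to a morphism $q_0 : U \to M$.

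For either lift $f_M$ of $g_W^{[n]}$, the maps $f_M \circ q_0$ and $q_0 \circ g^{[n]}$ lift the same map $U \to W^{[n]}$. We choose $f_M$ so that they agree at one point, and then they are equal. Composing $q_0$ with $S^n \dashrightarrow S^{[n]}$, we obtain a dominant, generically finite map $q : S^n \dashrightarrow M$. It is invariant under permutations and satisfies $q \circ f = f_M \circ q$. By Remark \ref{rem:cover} and Proposition \ref{prop:product}, $f_M$ is primitive.

Lemma \ref{lem:entropy}, applied to $S^n \to \Sym^n W$ and $M \to \Sym^n W$, gives $d_1(f_M) \ge d_1(f)$. Since $N^1(S^n)_{\R} = N^1(S)_{\R}^{\oplus n}$, we have $d_1(f) = d_1(g)$, and this exceeds $1$ by Theorem \ref{thm:wehler}.
\end{proof}

\end{document}
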